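\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,tikz-cd,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{{\hat\varepsilon}}
\newcommand{\Or}{\Omega_{\rm reg}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title{On partial regularity in nonlinear viscoelastodynamics\\ of simple materials}
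\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kelvin-Voigt solids at finite strain in two and three dimensions, with inertia, with a frame-indifferent viscous stress that is linear in the strain rate, and without higher gradients. For smooth data of any size and any time horizon, we construct a dissipative solution that is smooth, injective and classical outside a closed set of material points of measure zero. We also show that classical solutions can blow up only on such a set. The stored energy need not be convex in any sense and is arbitrary on compact sets of strains. The main assumption is that very large stresses are biaxially compressive.
\end{abstract}

\section{Introduction}

Consider a viscoelastic body whose reference configuration is a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$, and whose reference density is normalized to one. Its motion during $I=[0,T]$ is a deformation $y:I\times\Omega\to\R^d$. In Kelvin-Voigt rheology, a stored energy density $W$, a dissipation potential $R$ and a body force $f$ govern $y$ through
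\begin{equation}\tag{NL}\label{NL}
\begin{gathered}
\partial_{tt}y-\dv\mathcal T=f,\qquad \mathcal T=\partial_FW(\nabla y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y),\\
y=\id\ \text{ on }I\times\partial\Omega,\qquad y(0)=y_0,\qquad\partial_ty(0)=v_0 .
\end{gathered}
\end{equation}
The material is called \emph{simple} because only first gradients enter the stress. Physics requires that $W(F)\to\infty$ as $\det F\to0$ and that $W$ and $R$ be frame-indifferent \cite{Antman}. The viscosity then does not see rigid rotations, and the energy estimate gives no compactness of $\nabla y$. The large-data theory of \eqref{NL} is a long-standing problem; see \cite{Ball}.

Global solutions are known in one dimension \cite{AS}. In several dimensions, regular solutions exist for short times \cite{LM} or near a stable equilibrium \cite{PF}. Weak solutions for large data were obtained for viscous stresses that are uniformly monotone in $\partial_t\nabla y$ \cite{FD,Tvedt,KLST}, which rules out frame indifference. Otherwise one has either worked with measure-valued solutions \cite{Dem}, or passed to \emph{nonsimple} materials by adding a term in $\nabla^2y$ to the energy \cite{FK,MR,BKS,ABFS}. Bene\v{s}ov\'a, Kampschulte and Kru\v{z}\'ik \cite{BKK} derive linearized viscoelastodynamics in the nonsimple setting, and name the missing existence theory for simple materials as the reason for this choice.

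The aim of this work is to show that motions of a simple material remain classical near almost every material point. Under the assumptions of Section \ref{sec:model}, for all smooth data and all $T$, we prove the following.
\begin{itemize}
\item There are an open set $\Or\subset\Omega$ of full measure and a dissipative solution $y\in C^\infty(I\times\Or)$. It is injective, preserves orientation and satisfies the force balance pointwise in $I\times\Or$ (Theorem \ref{thm:main}). It agrees with the smooth solution as long as one exists (Proposition \ref{prop:ws}).
\item Every classical solution on $[0,T)$ extends smoothly to $t=T$ outside a closed null set of material points (Corollary \ref{cor:blowup}).
\end{itemize}
In particular, no Young measure is needed: oscillations of $\nabla y$ do not develop in finite time, even for multiwell energies. The result is an analogue for solids of the partial regularity theory for the Navier-Stokes equations \cite{CKN}, with measure zero in place of a dimension bound. We are not aware of a published result of this type for \eqref{NL}.

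There are two limitations. First, the global momentum balance contains a defect stress, located outside the image of $\Or$ and bounded by the loss of energy. We do not prove that it vanishes, so we do not settle the existence of distributional solutions. Second, we impose a sign condition on very large stresses, which is discussed in Remark \ref{rem:examples}.

The proof is also a passage from nonlinear to linearized viscoelastodynamics. The small parameter is not the load, as in \cite{BKK}, but the distance of $y$ from a homogeneous motion in a thin tube around a trajectory. We call this distance the \emph{excess}. As the equation does not smooth the strain, the tubes extend over all of $I$. The main obstacle is the energy flux into a tube. It is the product of a stress in $L^1$ with a velocity in $H^1$, and so is not controlled by the energy. We bound it by an interaction estimate between momentum and energy (Lemma \ref{lem:mor}). This gives a Caccioppoli inequality that is at most \emph{linear} in the excess, and hence useful even when the excess is large. All estimates are proved uniformly for a regularized problem (NL-$\eps$), according to the following diagram:
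\[
\begin{tikzcd}[column sep=huge]
(\text{NL-}\eps)\arrow[r,"\text{Prop. \ref{prop:start}}"]&\text{small excess}\arrow[r,"\text{Thm. \ref{thm:uniform}}"]&C^{1,\alpha}\text{-bounds}\arrow[r,"\text{Thm. \ref{thm:main}}"]&(\text{NL})
\end{tikzcd}
\]

Several ideas are adapted from other settings. The regularization is modeled on \cite{Leray} and the relative energy on \cite{Daf}. Excess decay is classical in partial regularity \cite{Evans}, and iterating it down to a microscopic scale goes back to \cite{AL}. Blow-up along trajectories is due to Vasseur \cite{Vas}, and the flow estimates are those of \cite{CDL}. We find a good scale with a square function of Dorronsoro's type \cite{Dor}, in the spirit of \cite{KM}. Lemma \ref{lem:mor} is inspired by the interaction Morawetz inequality \cite{CKSTT}; the sign of the pressure has been exploited in related ways for fluids in \cite{FGS,PW,Serre}.

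\section{Modeling and assumptions}\label{sec:model}

\subsection{Viscoelastic simple materials}

The energy and dissipation functionals are
\[
\mathcal E(y)=\int_\Omega W(\nabla y)\dd x,\qquad\mathcal R(y,\partial_ty)=\int_\Omega R(\nabla y,\partial_t\nabla y)\dd x,\qquad R(F,\dot F)=\tfrac12\dot{\mathsf C}:\mathbb D(\mathsf C)\dot{\mathsf C},
\]
where $F\in GL_+=\{\det F>0\}$, $\mathsf C=F^\top F$ and $\dot{\mathsf C}=\dot F^\top F+F^\top\dot F$. This form of $R$ is frame-indifferent. We mostly work in the deformed configuration. There the energy density, the elastic Cauchy stress, and the viscous Cauchy stress produced by a velocity gradient $L$ are
\[
\phi(F)=\frac{W(F)}{\det F},\qquad\sigma(F)=\frac{\partial_FW(F)F^\top}{\det F},\qquad\A(F)L=\frac{\partial_{\dot F}R(F,LF)F^\top}{\det F}.
\]
The linear map $\A(F)$ is symmetric, and $\A(F)L:L=2R(F,LF)/\det F$.

\subsection{Assumptions on the potentials and the data}

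We assume that there are $c,C>0$ such that, for all $F\in GL_+$, $L\in\R^{d\times d}$ and unit vectors $n$,
\begin{equation}\label{ass}
\begin{aligned}
\text{(i)}&\ \ \text{Smoothness and frame indifference: $W,\mathbb D$ are $C^\infty$ and }W(QF)=W(F)\text{ for }Q\in SO(d),\\
\text{(ii)}&\ \ \text{Resistance to compression: }W(F)\ge c\big(\det F+(\det F)^{-4}\big),\\
\text{(iii)}&\ \ \text{Control of the stress: }|\sigma(F)|\le C\phi(F),\\
\text{(iv)}&\ \ \text{Large stresses are compressive: }\tr\sigma(F)-(d-2)\,n\cdot\sigma(F)n\le C-c\,\phi(F),\\
\text{(v)}&\ \ \text{Viscosity: }c|\sym L|^2\le\A(F)L:L\le C|\sym L|^2 .
\end{aligned}
\end{equation}
The term $\det F$ in (ii) is a null Lagrangian. Condition (iii) is Ball's growth condition \cite{Ball}. Condition (iv) says that the sum of any two principal stresses is at most $C-c\phi$. Condition (v) holds for Newtonian viscosity. It is the counterpart, in the deformed configuration, of the bounds on $\mathbb D$ in \cite{BKK}.

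\begin{remark}[Examples]\label{rem:examples}
Write $J=\det F$ and $W_{\rm vol}=c_1J^{-4}+c_2J$ with $c_1,c_2>0$. This energy satisfies (i)--(iv), and so do the following ones.

(a) $W=|F|^{p_1}J^{-p_2}+W_{\rm vol}$ with $0<p_1<2p_2$. Indeed, the first term has the stress $|F|^{p_1}J^{-p_2-1}(p_1FF^\top/|F|^2-p_2\Id)$. This $W$ is polyconvex if $p_1\ge p_2+1$, for instance for $(p_1,p_2)=(4,3)$. For a suitable $c_2$ it is minimal exactly on $SO(d)$.

(b) $W=J^{-p}W_0+W_{\rm vol}$, where $W_0\ge1$ satisfies (i) and (iii) and $p$ is large. Thus the incompressible neo-Hookean, Mooney-Rivlin and Ogden laws with positive coefficients all have admissible compressible extensions.

(c) Any smooth frame-indifferent energy, after adding a constant and replacing it by $W_{\rm vol}$ outside an arbitrarily large compact subset of $GL_+$ by means of a cut-off. This includes multiwell energies.

On the other hand, (iv) excludes materials that sustain unbounded uniaxial tension, such as $|F|^p+W_{\rm vol}$ with $p>d$.
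\end{remark}

The data $y_0,v_0$ are smooth on $\bar\Omega$ and $f$ is smooth on $I\times\bar\Omega$. Moreover, $y_0$ is an orientation-preserving diffeomorphism of $\bar\Omega$ with $y_0=\id$ on $\partial\Omega$. Constants may depend on $\Omega$, the potentials, the data and an upper bound for $T$. They never depend on the regularization parameter.

By (iii) and (iv) we can fix $\gamma\in(d-2,d-\frac95)$ such that
\begin{equation}\label{cone}
\tr\sigma(F)-\gamma\,n\cdot\sigma(F)n\le C-c\,\phi(F)\qquad\text{for all }F\in GL_+,\ |n|=1 .
\end{equation}
We put $\kappa=(d-\gamma)/2\in(\frac9{10},1)$. Then $|\xi|^{-\gamma}\in L^{5/2}_{\rm loc}(\R^d)$ and $H^\kappa(B_1)\subset L^5(B_1)$.

\section{Auxiliary results}

\subsection{The regularized problem}

Fix a radial mollifier $0\le\eta\in C_c^\infty(B_1)$ that is positive on $\bar B_{1/2}$. Let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $\Omega_\eps=\{z\in\Omega:\dist(z,\partial\Omega)>2\eps\}$. Material points are denoted by $x$ and spatial points by $z$. Velocities and densities are extended by zero.

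\begin{definition}[Solution to the regularized problem (NL-$\eps$)]
For $\eps>0$, a solution consists of $y\in\bigcap_kW^{1,\infty}(I;C^k(\bar\Omega))$ and $v\in L^2(I;H^1_0(\Omega_\eps))\cap H^1(I;H^{-1}(\Omega_\eps))$ with $y(0)=y_0$, $v(0)=v_0\circ y_0^{-1}$ and
\begin{equation}\label{reg}
\partial_ty=u(t,y),\qquad\rho(\partial_tv+u\cdot\nabla v)=\dv\big(\eta_\eps*\sigma(F)+\A(F)\nabla v\big)+\rho\,f\circ y^{-1}\ \text{ in }I\times\Omega_\eps .
\end{equation}
Here $u=\eta_\eps*v$, $F=\nabla y\circ y^{-1}$ and $\rho=1/\det F$.

For $\eps=0$, a solution is a \emph{classical solution} of \eqref{NL}: $y$ is smooth in $I\times\Omega$, each $y(t)$ is a homeomorphism of $\bar\Omega$, and $\nabla y$, $(\nabla y)^{-1}$, $\partial_t\nabla y$ are bounded. Then \eqref{reg} holds with $u=v=\partial_ty\circ y^{-1}$, convolutions at scale zero being read as the identity.
\end{definition}

In both cases the chain rule gives
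\begin{equation}\label{transport}
(\partial_t+u\cdot\nabla)F=\nabla u\,F,\qquad\partial_t\rho+\dv(\rho u)=0,\qquad\partial_t\phi(F)+\dv(\phi(F)u)=\sigma(F):\nabla u .
\end{equation}

\begin{proposition}\label{prop:exist}
For all small $\eps>0$, problem (NL-$\eps$) has a solution. Every solution with $\eps\ge0$ satisfies
\begin{equation}\label{energy}
\int_\Omega\Big(\phi(F)+\frac\rho2|v|^2\Big)(t)\dd z+\int_0^t\!\!\int_\Omega\A(F)\nabla v:\nabla v\le\mathcal E(y_0)+\frac12\|v_0\|_{L^2}^2+\int_0^t\!\!\int_\Omega\rho\,v\cdot f\circ y^{-1},
\end{equation}
and consequently
\begin{equation}\label{bounds}
\sup_{t\in I}\int_\Omega\phi(F)+\rho^5+\rho|v|^2\dd z+\|v\|_{L^2(I;H^1)}^2\le C .
\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{reg} with $v$ and use $\int(\eta_\eps*\sigma):\nabla v=\int\sigma:\nabla u$ and \eqref{transport}. This gives \eqref{energy}. Then \eqref{bounds} follows from (ii), (v) and the inequalities of Korn and Gronwall.

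For existence, take Galerkin approximations of $v$ in $C_c^\infty(\Omega_\eps)$ and solve $\partial_ty=u(t,y)$ exactly. In the reference configuration this is a locally Lipschitz ordinary differential equation for $y\in C^1(\bar\Omega)$ and the coefficients of $v$. Its solutions satisfy \eqref{bounds}. For fixed $\eps$ this bounds $u$ in $L^2(I;C^k)$, hence $y$ and $y^{-1}$ in $H^1(I;C^k)$, for all $k$. So $\rho$ is bounded above and below, $v$ is bounded in $L^\infty(I;L^2)$, and the approximations exist on $I$. Along a subsequence $y$ and $y^{-1}$ converge in $C(I;C^k)$. By the equation, $\rho v$ converges weakly in $L^2$, uniformly in time, and then so does $v$. Thus $u$ converges in $C(I;C^k)$ and we may pass to the limit. Finally $\partial_tv\in L^2(I;H^{-1})$, because $\rho$ is Lipschitz and bounded below.
\end{proof}

From now until the end of Section \ref{sec:lin}, we consider one solution of (NL-$\eps$) with $\eps\ge0$.

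\subsection{Frames and the excess}

\begin{definition}[Frame, excess]
A \emph{frame} is a pair $a\in H^1(I;\R^d)$, $L\in L^2(I;\R^{d\times d})$ with $a(0)\in\Omega$. It determines $\bar F(t)$ and $\bar\rho=1/\det\bar F$ by
\[
\partial_t\bar F=L\bar F,\qquad\bar F(0)=F(0,a(0)).
\]
Let $0<s\le1$ be such that $B_s(a(t))\subset\Omega_\eps$ for all $t$. We regard all spatial fields as functions of $\xi\in B_1$, where $z=a(t)+s\xi$, and put
\[
w=\frac{v-\dot a}s-L\xi,\qquad h=\phi(F)\min\{1,|F-\bar F|^2\},\qquad\delta(s)=\|w\|_{L^2(I;H^\kappa(B_1))}.
\]
The \emph{excess} of the frame at scale $s$ is
\[
E(s)=s+\|w\|_{L^2(I;H^1(B_1))}^2+\sup_{t\in I}\int_{B_1}h\dd\xi+\sup_{t\in I}\ \min_{\ell\text{ affine}}\int_{B_1}\rho|v-\ell|^2\dd\xi .
\]
The frame is \emph{$\Lambda$-admissible at scale $s$} if $s\ge16\eps$ and
\[
\|L\|_{L^2(I)}\le\Lambda,\qquad\delta(s)\le\Lambda,\qquad\sup_t\int_{B_1}\rho^2\dd\xi\le\Lambda,\qquad\inf_t\int_{B_{1/2}}\rho\dd\xi\ge\Lambda^{-1}.
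\]
\end{definition}

Admissibility puts no bound on $E(s)$. In what follows, constants may depend on $\Lambda$, but not on $s$ or $E(s)$. If $\|L\|_{L^2}\le\Lambda$, then $\bar F$ stays in a compact subset of $GL_+$. On a compact neighborhood of this set $h$ is comparable to $|F-\bar F|^2$. Elsewhere it is comparable to $\phi(F)\ge c$. Hence
\begin{equation}\label{pointwise}
|\sigma(F)-\sigma(\bar F)|\le C(h^{1/2}+h),\qquad|\A(F)-\A(\bar F)|+|\rho-\bar\rho|\le Ch^{1/2},\qquad\rho^5\le C(1+h).
\end{equation}

\begin{lemma}[Change of frame]\label{lem:change}
Let $(a,L)$, $(a',L')$ be frames with $\|L\|_{L^2},\|L'\|_{L^2}\le\Lambda$ and $B_{rs}(a'(t))\subset B_s(a(t))$ for all $t$. Then their excesses satisfy
\[
E'(rs)\le Cr^{-5}\big(E(s)+D^2\big),\qquad D=\|L'-L\|_{L^2}+s^{-1}\|\dot a'-\dot a-L(a'-a)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By Gronwall's lemma $|\bar F'-\bar F|\le C(D+s)$, so $h'\le C(h+D^2+s)$. In the variable $\xi$ of the first frame, the two affine velocity fields differ by $s$ times an affine map of norm at most $CD$ in $L^2(I)$. Rescaling costs at most a factor $r^{-d-2}$.
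\end{proof}

\subsection{Local balances}\label{sec:local}

Fix a frame that is $\Lambda$-admissible at scale $s$, and write $E=E(s)$, $\delta=\delta(s)$ and $\he=\eps/s\le\frac1{16}$. Derivatives are taken in $(t,\xi)$, and $\tilde k=\eta_\he*k$. The norm $\|\cdot\|_p$ is that of $L^p(B_1)$, or of $L^p(B_{7/8})$ for expressions containing a mollification. In these coordinates the material derivative is $D_t=\partial_t+U\cdot\nabla$ with $U=L\xi+\tilde w$, and $\partial_t\rho+\dv(\rho U)=0$. The relative stresses are
\[
S=\sigma(F)-\sigma(\bar F),\qquad V=\A(F)(L+\nabla w)-\A(\bar F)L=\A(F)\nabla w+O(|L|h^{1/2}).
\]
We abbreviate
\[
N=E^{1/2}+E,\qquad g(t)=1+|L|+\|w\|_{H^\kappa},\qquad\beta(t)=Ng+\|\nabla w\|_2 .
\]
Then $\|g\|_{L^2(I)}\le C$, $\|\beta\|_{L^2(I)}\le CN$, $\|U\|_5\le Cg$ and $s+\|S\|_1+\|V\|_2\le C\beta$.

A frame need not have an acceleration, so we measure kinetic energy relative to a different affine field. Fix $0\le\zeta_0\in C_c^\infty(B_{3/4})$ with $\zeta_0=1$ on $B_{1/2}$. Let $\Pi=\Pi(t)$ be the orthogonal projection of $L^2(\zeta_0\rho\dd\xi)$ onto affine vector fields, and set
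\[
\ell=\Pi(v/s),\qquad q=v/s-\ell=w-\Pi w .
\]

\begin{lemma}[Relative momentum balance]\label{lem:mom}
We have
\begin{equation}\label{q}
|\Pi w|\le C\|w\|_2,\qquad s^2\int_{B_1}\rho|q|^2\le C\min_{\ell'\text{ affine}}\int_{B_1}\rho|v-\ell'|^2,\qquad s\|\rho q\|_{5/3}\le CN .
\end{equation}
Moreover, in $I\times B_{7/8}$,
\begin{equation}\label{mom}
s^2\rho D_tq=\dv(\tilde S+V)+\rho b,\qquad b=sf\circ y^{-1}-s^2\partial_t\ell-s^2(\nabla\ell)U,
\end{equation}
and
\begin{equation}\label{b}
s^2|\partial_t\ell|+\|b\|_5\le C(\beta+s^2g^2).
\end{equation}
\end{lemma}

\begin{proof}
For an affine field $\ell'$ of unit norm, the set $B_1\cap\{|\ell'|\le\lambda\}$ has measure at most $C\lambda$, hence mass at most $C\lambda^{1/2}$. Since $B_{1/2}$ has mass at least $1/\Lambda$, the Gram matrix of $\Pi$ is uniformly invertible. Thus $|\Pi k|\le C\int_{B_1}\rho|k|$, which gives the first two bounds in \eqref{q}. The third follows from $\|\rho q\|_{5/3}\le\|\rho\|_5^{1/2}\|\rho^{1/2}q\|_2$ and $\|\rho\|_5^5\le C(1+E)$.

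By \eqref{reg} and \eqref{transport}, the Gram matrix and the moments of $\zeta_0\rho v$ are absolutely continuous in time, and so is $\ell$. Equation \eqref{mom} is \eqref{reg} in the new variables. Test it with $\zeta_0\ell'$, where $\ell'$ is a fixed affine field. As $\int\zeta_0\rho q\cdot\ell'=0$ for all $t$, we get
\[
s^2|\partial_t\ell|\le C\Big(\|S\|_1+\|V\|_2+s+s^2\int_{B_{3/4}}\rho\,(|q|+|\nabla\ell|)|U|\Big).
\]
Since $\|\rho\|_2\le C$ and $|\nabla\ell|+\|q\|_5+\|U\|_5\le Cg$, this proves \eqref{b}.
\end{proof}

Fix $\chi\in C_c^\infty(GL_+;[0,1])$ equal to one near $\Id$, and define
\begin{equation}\label{H}
P=\bar F^{-1}F,\qquad H=\chi(P)|P-\Id|^2+(1-\chi(P))\phi(F),\qquad e=H+\frac{s^2}2\rho|q|^2 .
\end{equation}
Then $ch\le H\le Ch$ and $\int_{B_1}e\le CE$. The function $H$ involves $W$ only away from $\bar F$, which is why no convexity is needed. For $\frac12\le r\le\frac34$ we introduce the \emph{interaction energy}
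\[
X_r^2=\int_I\int_{B_r}\int_{B_r}\frac{\tilde h(t,\xi)\,e(t,\xi')}{|\xi-\xi'|^\gamma}\dd\xi\dd\xi'\dd t .
\]
It is finite, since $h$ is bounded for each individual solution.

\begin{lemma}[Relative energy balance]\label{lem:en}
Let $\psi\in L^\infty(I;W^{1,\infty})$ vanish outside $B_{r-\he}$, with $\partial_t\psi\in L^1(I;L^\infty)$. Then
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}\int\psi e+\int\psi\,\A(F)\nabla w:\nabla w=\int e\,(\partial_t\psi+L\xi\cdot\nabla\psi)+\int\psi\,\mathsf r+\mathcal F,
\end{equation}
where $|\mathsf r|\le Cg\big(h+h^{1/2}(|\nabla w|+|\nabla\tilde w|)\big)$ and
\begin{equation}\label{flux}
\int_I|\mathcal F|\dd t\le C\|\psi\|_{L^\infty(I;W^{1,\infty})}\big(\delta X_r+(\delta+s)N\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (the identity):} By \eqref{transport}, $D_tP=\bar F^{-1}\nabla\tilde w\,F$ and
\[
\partial_tH+\dv(HU)=(1-\chi)\sigma(F):\nabla U+\chi|P-\Id|^2\dv U+\partial_PH:D_tP .
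\]
Here $\partial_PH$ is taken with $\phi(F)$ frozen. It vanishes outside the support of $\chi$ and is $O(h^{1/2})$. Also $(1-\chi)\sigma(F)$ is $O(h)$ and differs from $S$ by $\sigma(\bar F)-\chi\sigma(F)=O(h^{1/2})$. Therefore
\begin{equation}\label{Heq}
\partial_tH+\dv(HU)=S:\nabla\tilde w+O(|L|h+h^{1/2}|\nabla\tilde w|).
\end{equation}
Test \eqref{Heq} with $\psi$ and \eqref{mom} with $\psi q$, and add. Using $\tilde w=\tilde q+\Pi w$, we obtain \eqref{en} with
\[
\mathcal F=\int e\,\tilde w\cdot\nabla\psi+S:\big(\psi\nabla\tilde q-\nabla\widetilde{\psi q}\big)+\psi(S+V):\nabla\Pi w-V:(q\otimes\nabla\psi)+\psi\rho\,b\cdot q\dd\xi .
\]

\emph{Step 2 (the flux):} Let $\iota$ be the normalized indicator function of $B_\he$. For $\eps>0$, the commutator in $\mathcal F$ equals $\int(\psi(\xi)-\psi(\xi'))\,q(\xi')\otimes\nabla\eta_\he(\xi-\xi')\dd\xi'$. Hence, also for $\eps=0$,
\begin{equation}\label{comm}
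\big|\psi\nabla\tilde q-\nabla\widetilde{\psi q}\big|\le C\|\nabla\psi\|_\infty\,1_{B_r}\,\iota*|q| .
\end{equation}
By \eqref{q} and \eqref{b},
\[
s^2\!\int_{B_r}\rho|q|^2|\tilde w|\le s^2\|\rho q\|_{5/3}\|q\|_5\|\tilde w\|_5\le CsNg^2,\qquad
\int_{B_r}\rho|b||q|\le\|b\|_5\|\rho q\|_{5/4}\le C\beta\|w\|_{H^\kappa}+CsNg^2 .
\]
In the last step we used $\|\rho q\|_{5/4}\le C\min\{\|w\|_{H^\kappa},N/s\}$. With \eqref{pointwise} it follows that
\[
|\mathcal F|\le C\|\psi\|_{W^{1,\infty}}\Big(\int_{B_r}h\ \iota*(|w|+|q|)+\beta\|w\|_{H^\kappa}+sNg^2\Big).
\]
As $\gamma=d-2\kappa$, the squared norm of $\dot H^{-\kappa}(\R^d)$ is a multiple of the Riesz energy with kernel $|\xi|^{-\gamma}$. Moreover $\iota*\iota*|\cdot|^{-\gamma}\le C(|\cdot|+\he)^{-\gamma}$. Extending $|w|+|q|$ to an element of $H^\kappa(\R^d)$, we find
\[
\int_{B_r}h\ \iota*(|w|+|q|)\le C\|w\|_{H^\kappa}\Big(\int_{B_r}\int_{B_r}\frac{h(\xi)h(\xi')}{(|\xi-\xi'|+\he)^\gamma}\Big)^{1/2}.
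\]
The time integral of the double integral is at most $CX_r^2$, because $h\le Ce$ and $\int_{B_r}\eta_\he(\cdot-\xi)\ge c$ for $\xi\in B_r$. The Cauchy-Schwarz inequality in time now gives \eqref{flux}.
\end{proof}

\section{A-priori estimates along trajectories}

\subsection{The interaction estimate and a Caccioppoli inequality}

We keep the setting of Section \ref{sec:local}. The next lemma is the only place where assumption (iv) is used.

\begin{lemma}[Interaction estimate]\label{lem:mor}
We have $X_{1/2}\le CN$.
\end{lemma}

\begin{proof}
Let $\frac12\le r<r'\le\frac34$ with $\tau=r'-r\ge2\he$. Take a cut-off $\zeta$ that equals one on $B_r$, is supported in $B_{r+\tau/2}$ and has $|\nabla\zeta|\le C/\tau$. Put
\[
K(\xi)=\frac\xi{|\xi|^\gamma},\qquad\Psi(t,\xi')=s^2\int\zeta\rho q(t,\xi)\cdot K(\xi-\xi')\dd\xi .
\]
We estimate $\int_I\int\zeta e\,\partial_t\Psi$ from both sides.

\emph{Step 1 (upper bound):} Since $K\in W^{1,5/2}_{\rm loc}$, \eqref{q} gives $\|\Psi(t)\|_{W^{1,\infty}(B_1)}\le CN$. Apply Lemma \ref{lem:en} with $\psi=\zeta\Psi$ and radius $r'$; the bound $\partial_t\psi\in L^1(I;L^\infty)$ follows from \eqref{Psi} below. The quantities $\sup_t\int e$, $\iint|\nabla w|^2$, $\iint|L|e$ and $\iint|\mathsf r|$ are all at most $CE$. As $\delta\le\Lambda$, we obtain
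\begin{equation}\label{upper}
\int_I\int\zeta e\,\partial_t\Psi\le\frac C\tau N(N+X_{r'}).
\end{equation}

\emph{Step 2 (lower bound):} Testing \eqref{mom} with $\varphi=\zeta K(\cdot-\xi')$ yields
\begin{equation}\label{Psi}
\partial_t\Psi(t,\xi')=-\int\tilde S:\nabla\varphi+\int(s^2\rho q\otimes U-V):\nabla\varphi+\int\rho b\cdot\varphi .
\end{equation}
For $\xi'\in B_1$ we have $\|\nabla\varphi\|_{5/2}\le C/\tau$ and $\|\varphi\|_{10/3}\le C$. So the last two integrals are bounded by
\[
\frac C\tau\big(s^2\|\rho\|_5\|q\|_5\|U\|_5+\|V\|_2+\|\rho\|_2\|b\|_5\big)\le\frac C\tau\big((1+E)g^2+\beta\big).
\]
Next, $\nabla K(\xi-\xi')=|\xi-\xi'|^{-\gamma}(\Id-\gamma\,n\otimes n)$, where $n$ is the direction of $\xi-\xi'$. Since \eqref{cone} holds for every $n$ and $h\le\phi(F)$, it can be mollified to give $-\tilde S:(\Id-\gamma\,n\otimes n)\ge c\tilde h-C$. Together with $|\tilde S|\le C(1+\tilde h)$ this shows
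\[
\partial_t\Psi(t,\xi')\ge c\int_{B_r}\frac{\tilde h\dd\xi}{|\xi-\xi'|^\gamma}-\frac C\tau\int_{B_{r'}}\tilde h\,|\xi-\xi'|^{1-\gamma}\dd\xi-\frac C\tau\big((1+E)g^2+\beta\big).
\]
Multiply by $\zeta e\ge0$, integrate, and use $E(1+E)\le N^2$. For every $\lambda>0$ and $|\xi|\le2$ we have $\tau^{-1}|\xi|^{1-\gamma}\le\lambda|\xi|^{-\gamma}+C_\lambda\tau^{-2}$. Hence \eqref{upper} and Young's inequality give
\[
X_r^2\le\tfrac18X_{r'}^2+C\tau^{-2}N^2 .
\]

\emph{Step 3 (iteration):} Use this for the radii $\frac34-2^{-j-2}$, $j\ge0$. After $j$ steps, $X_{1/2}^2\le8^{-j}X_{3/4}^2+CN^2$. If $\eps=0$, let $j\to\infty$. Otherwise we may continue up to the first $j$ with $2^{-j}<16\he$. Since $X_{3/4}^2\le C\he^{-\gamma}E^2$ and $\gamma<3$, the remainder is then at most $CE^2$.
\end{proof}

\begin{proposition}[Caccioppoli inequality]\label{prop:cacc}
For every $\Lambda$ there are a dyadic number $\theta\le\frac14$ and a constant $C$ such that every frame that is $\Lambda$-admissible at scale $s$ satisfies
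\[
E(\theta s)\le C\big(\delta(s)+s^{1/2}\big)\big(E(s)^{1/2}+E(s)\big).
\]
\end{proposition}

\begin{proof}
Let $\zeta(t,\xi)=\zeta_1(\bar F(t)^{-1}\xi)$. We choose the cut-off $\zeta_1$ and $\theta$, depending on $\Lambda$, so that $\zeta(t)$ is supported in $B_{1/4}$ and equals one on $B_\theta$. For $\psi=\zeta^2$ we have $\partial_t\psi+L\xi\cdot\nabla\psi=0$. By \eqref{comm}, applied to $\zeta$ and $w$, and Korn's inequality for $\zeta w$,
\[
\|\zeta\nabla w\|_2^2+\|\zeta\nabla\tilde w\|_2^2\le C\int\psi\,\A(F)\nabla w:\nabla w+C\|w\|_2^2 .
\]
So \eqref{en} and Young's inequality imply
\[
\frac{\mathrm d}{\mathrm dt}\int\psi e+c\int\psi|\nabla w|^2\le Cg^2\int\psi e+C\|w\|_2^2+|\mathcal F| .
\]
The fields $F(0)$ and $v(0)$ are Lipschitz in $B_s(a(0))$, so $\int_{B_1}e(0)\le Cs^2$ by \eqref{q}. Gronwall's lemma, \eqref{flux} and Lemma \ref{lem:mor} give $E(\theta s)\le C(s+\delta^2+(\delta+s)N)$. It remains to note that $\delta+s^{1/2}\le CN$.
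\end{proof}

\subsection{Small excess at most material points}

\begin{proposition}\label{prop:start}
For every $\nu>0$ there is $\Lambda$ with the following property. For every $E_\circ>0$ there is $s_\circ>0$ such that, if $\eps\le s_\circ/16$, one can find a measurable set $G\subset\Omega$ with $|\Omega\setminus G|\le\nu$ and, for each $x\in G$, a frame and a scale $s\ge s_\circ$ with
\[
a(0)=y_0(x),\qquad\|L\|_{L^2}\le\Lambda,\qquad E(s)\le E_\circ .
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (a square function):} For $z\in\R^d$ and dyadic $s\in[\eps,1]$ let
\[
w_{s,z}(t,\xi)=\frac{v(t,z+s\xi)-u(t,z)}s-(\eta_s*\nabla v)(t,z)\,\xi,\qquad Q(t,z)=\sum_s\|w_{s,z}(t)\|_{H^\kappa(B_1)}^2 .
\]
As a function of $z$, $w_{s,z}$ is obtained from $v$ by the $H^\kappa(B_1)$-valued Fourier multiplier
\[
k\mapsto s^{-1}\big(\mathrm e^{isk\cdot\xi}-\hat\eta(\eps k)-i\hat\eta(sk)\,sk\cdot\xi\big).
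\]
Since $\eta$ is even and $\eps\le s$, its norm is at most $C|k|\min\{s|k|,(s|k|)^{\kappa-1}\}$. As $\kappa<1$, Plancherel's theorem gives $\int Q\dd z\le C\int|\nabla v|^2\dd z$.

\emph{Step 2 (choice of $G$):} Let $M$ be the spatial maximal operator and put
\[
m=\big(M(|\nabla v|^{3/2}+|\nabla u|^{3/2})\big)^{2/3},\qquad\mathcal G=m^2+M(\rho^4)+M(\rho^2|\nabla u|)+Q .
\]
By \eqref{bounds} and the maximal inequality in $L^{4/3}$, $L^{5/4}$ and $L^{10/9}$, we have $\|\mathcal G\|_{L^1(I\times\Omega)}\le C$. Also $\iint|\dv u|(t,y)\dd x\dd t=\iint\rho|\dv u|\le C$. So outside a set of $x$ of measure $C/\lambda$ we have $\sup_t\rho(t,y(t,x))\le C\mathrm e^\lambda$. Over the remaining $x$, the integral of $\int_I\mathcal G(t,y(t,x))\dd t$ is at most $C\mathrm e^\lambda$. Choosing first $\lambda$ and then $\Lambda_1$ large, we can therefore make the complement of
\[
G'=\Big\{x\in\Omega:\ \dist(x,\partial\Omega)\ge\Lambda_1^{-1},\ \int_I\mathcal G(t,y(t,x))\dd t\le\Lambda_1\Big\}
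\]
as small in measure as we wish. By the weak maximal inequality, the set $G=\{x\in G':M1_{\Omega\setminus G'}(x)\le\frac12\}$ then satisfies $|\Omega\setminus G|\le\nu$.

\emph{Step 3 (admissibility):} Constants now depend on $\Lambda_1$. Fix $x\in G$ and let $a(t)=y(t,x)$ and $L_s(t)=(\eta_s*\nabla v)(t,a(t))$. The Sobolev-Poincar\'e inequality, summed over dyadic balls, gives
\begin{equation}\label{poinc}
\Big(\fint_{B_r(z)}|u-u(z)|^2\Big)^{1/2}\le Cr\,m(z).
\end{equation}
Since $u$ vanishes outside the Lipschitz domain $\Omega$, this implies
\[
|u(z)|\le C\dist(z,\partial\Omega)\,m(z),\qquad|u(z)-u(z')|\le C|z-z'|\big(m(z)+m(z')\big).
\]
By Gronwall's lemma, $\dist(a(t),\partial\Omega)\ge c$ and $|y(t,x')-a(t)|\le C|x'-x|$ for all $x'\in G'$. Thus, for small $s$, the ball $B_{s/2}(a(t))$ contains the image of $G'\cap B_{cs}(x)$. Its mass is therefore at least $\frac12|B_{cs}|$.

For the upper bound on the density we use $\partial_t\rho^2+\dv(\rho^2u)=-\rho^2\dv u$ and \eqref{poinc}:
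\[
\frac{\mathrm d}{\mathrm dt}(\eta_{2s}*\rho^2)(t,a)=\int\nabla\eta_{2s}(a-z)\cdot\big(u(a)-u(z)\big)\rho^2\dd z-\big(\eta_{2s}*(\rho^2\dv u)\big)(a)\le C\mathcal G(t,a).
\]
Hence $\fint_{B_s(a(t))}\rho^2\le C$. Finally $|L_s|\le Cm(t,a)$, and the field $w$ of the frame $(a,L_s)$ at scale $s$ is $w_{s,a(t)}$. So there are $\Lambda$ and a dyadic $s_0$, depending only on $\Lambda_1$, such that $(a,L_s)$ is $\Lambda$-admissible at scale $s$ for all dyadic $s\in[16\eps,s_0]$.

\emph{Step 4 (summation):} Let $s_k=\theta^ks_0$, and let $E_k,\delta_k$ belong to $(a,L_{s_k})$ at scale $s_k$. We consider only $k$ with $s_k\ge16\eps$. The numbers $d_k=\delta_k^2+s_k$ satisfy $\sum d_k\le C$, and $E_0\le C$ by \eqref{bounds}. Since $L_{s_{k+1}}-L_{s_k}=\int\eta_\theta\nabla w_{s_k,a}\dd\xi$, an integration by parts gives $\|L_{s_{k+1}}-L_{s_k}\|_{L^2}\le C\delta_k$. Proposition \ref{prop:cacc} and Lemma \ref{lem:change} yield
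\[
E_{k+1}\le Cd_k^{1/2}(E_k^{1/2}+E_k)+Cd_k\le\tfrac12E_k+Cd_k(1+E_k).
\]
It follows first that $1+E_k\le(1+E_0)\prod_j(1+Cd_j)\le C$, and then by summation that $\sum_kE_k\le C_1$. So $E_k\le E_\circ$ for some $k\le k_\circ=\lceil C_1/E_\circ\rceil$, and we take $s_\circ=s_{k_\circ}$.
\end{proof}

\section{Linearization around homogeneous motions}\label{sec:lin}

When the excess is small, $w$ almost solves a linear viscoelastic system whose coefficients depend on time only. This improves the excess at a smaller scale.

\begin{proposition}[Excess decay]\label{prop:decay}
For every $\Lambda$ there are $\vartheta\in(0,\frac14)$, $E_*\in(0,\vartheta/16)$ and $C$ with the following property. Let $(a,L)$ be a frame with $\|L\|_{L^2}\le\Lambda$, $E(s)\le E_*$ and $\eps\le E_*s$. Then there is a frame $(a',L')$ with $a'(0)=a(0)$, $B_{\vartheta s}(a'(t))\subset B_s(a(t))$ and
\[
\|L'-L\|_{L^2}+s^{-1}\|a'-a\|_{L^\infty}\le CE(s)^{1/2},\qquad E'(\vartheta s)\le\tfrac14E(s).
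\]
\end{proposition}

\begin{proof}
By \eqref{pointwise}, there is $\Lambda'=\Lambda'(\Lambda)$ such that a frame with $\|L\|_{L^2}\le\Lambda+1$ is $\Lambda'$-admissible at each scale $\ge16\eps$ at which its excess is small enough. We may thus use Section \ref{sec:local}, and we take $\theta=\theta(\Lambda')$. Recall that $s\le E$, and put $\bar E=E+\he E^{1/2}$, so that $\bar E\le2E_*^{1/2}E^{1/2}$.

\emph{Step 1 (the linearized system):} Substitute $\xi=\bar F(t)\hat x$ with $\hat x\in B_{4\hat r}$, where $\hat r=\hat r(\Lambda)$ is such that $\bar F(t)B_{4\hat r}\subset B_{1/2}$. In Steps 1 and 2, $\partial_t$ is taken at fixed $\hat x$, so $D_t=\partial_t+\tilde w\cdot\nabla_\xi$. Let $Y_j$ be the dual of $C^j_c(B_{4\hat r})$, equipped with the $C^j$-norm. Define
\[
\mu=\rho q/\bar\rho,\qquad Z=\chi(P)(P-\Id).
\]
By \eqref{pointwise}, $\|\mu-q\|_{L^2(I;L^1)}\le CE$. Moreover $|Z|\le Ch^{1/2}$, $|Z(0)|\le Cs$, and the formula for $D_tP$ gives
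\[
\partial_tZ=\bar F^{-1}\nabla_{\hat x}\tilde w-\dv_\xi(Z\otimes\tilde w)+O(h^{1/2}|\nabla\tilde w|).
\]
Since $\|\tilde k-k\|_{Y_1}\le C\he\|k\|_1$ and $w=q+\Pi w$, there is a function $Z_0$ of time alone such that
\[
Z=\int_0^t\bar F^{-1}\nabla_{\hat x}\mu\dd t'+Z_0(t)+O(\bar E)\quad\text{in }L^\infty(I;Y_1).
\]
By Taylor's formula near $\bar F$, and by (iii) and (v) away from it,
\[
S=\sigma'(\bar F)[\bar FZ]+O(h),\qquad V=\A(\bar F)\nabla_\xi w+\big(\A'(\bar F)[\bar FZ]\big)L+O(|L|h+h^{1/2}|\nabla w|).
\]
These remainders are $O(E)$ in $L^2(I;L^1)$, and $\tilde S-S=O(\bar E)$ in $L^\infty(I;Y_1)$. Equation \eqref{mom} reads
\[
s^2\bar\rho\,\partial_t\mu=\dv_\xi(\tilde S+V-s^2\rho q\otimes\tilde w)+\rho b .
\]
By \eqref{b}, both $s^2\rho q\otimes\tilde w$ and $\rho b+s^2\bar\rho\,\partial_t\ell$ have $L^1$-norm at most $C(s+E^{1/2}\beta+s^2g^2)$. Functions of time alone have no divergence, so we arrive at
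\begin{equation}\label{lin}
\|\mathcal L\mu+s^2\partial_t\ell\|_{Y_2}\le\omega(t)+Cs^2g^2,\qquad\|\omega\|_{L^2(I)}\le C\bar E,
\end{equation}
where
\[
\mathcal Lk=s^2\partial_tk-\dv_{\hat x}\Big(\partial_{\dot F}R(\bar F(t),\nabla_{\hat x}k)+\mathsf B(t)\int_0^t\bar F^{-1}\nabla_{\hat x}k\dd t'\Big)
\]
for a linear map $\mathsf B(t)$ with $|\mathsf B|\le Cg$.

\emph{Step 2 (a smooth approximation):} Let $B'\Subset B$ be balls, and suppose that $\|\mathcal Lk\|_{L^2(B)}\le\omega_1(t)+As^2g^2$ for a number $A$. We claim that
\begin{equation}\label{lincacc}
\|\nabla k\|_{L^2(I\times B')}\le C\big(\|k\|_{L^2(I\times B)}+\|\omega_1\|_{L^2(I)}+As+s\|k(0)\|_{L^2(B)}\big).
\end{equation}
Test with $\zeta^2k$ for a cut-off $\zeta(\hat x)$. Use Korn's inequality in the variable $\xi$ for the viscous term, and the Cauchy-Schwarz inequality in time for the memory term. With a small $c>0$, the function $\Xi(t)=s^2\|\zeta k\|_{L^2}^2+c\int_0^t\|\zeta\nabla k\|_{L^2}^2$ then satisfies
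\[
\Xi'\le Cg^2\Xi+C\big(\|k\|_{L^2(B)}^2+\omega_1^2+A^2s^2g^2\big).
\]
Gronwall's lemma proves \eqref{lincacc}.

Let $\mu^\lambda$ be the mollification of $\mu$ in $\hat x$ at scale $\lambda<\hat r$. Comparison with $q^\lambda$ gives $\|\mu^\lambda\|_{L^2(I;H^1(B_{3\hat r}))}\le CE^{1/2}+C_\lambda E$, and $\|\mu(0)\|_{L^1}\le C$ by \eqref{q}. The operator $\mathcal L$ commutes with mollification and with derivatives in $\hat x$. We apply \eqref{lincacc} to the derivatives of $\mu^\lambda$ of orders one, two and three, on decreasing balls. By \eqref{lin} and \eqref{b},
\[
\|\mu^\lambda\|_{L^2(I;H^4(B_{\hat r}))}\le CE^{1/2}+C_\lambda\bar E .
\]
Moreover $\|q-\mu^\lambda\|_{L^2(I;H^\kappa(B_{\hat r}))}\le C\lambda^{1-\kappa}E^{1/2}+C_\lambda E$.

Return to the variable $\xi$, and fix $r_0=r_0(\Lambda)$ with $B_{2r_0}\subset\bar F(t)B_{\hat r}$ for all $t$. Given $\tau>0$, choose first $\lambda$ and then $E_*$ small. Then $\bar w=\mu^\lambda+\Pi w$ satisfies
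\begin{equation}\label{approx}
\|\bar w\|_{L^2(I;C^2(B_{2r_0}))}\le CE^{1/2},\qquad\|w-\bar w\|_{L^2(I;H^\kappa(B_{2r_0}))}\le\tau E^{1/2},
\end{equation}
with $C$ independent of $\tau$.

\emph{Step 3 (the new frame):} Solve $\dot p=Lp+\bar w(t,p)$, $p(0)=0$. For small $E_*$ the solution exists on $I$ and $|p|\le CE^{1/2}<r_0$. Put $a'=a+sp$ and $L'=L+\nabla\bar w(t,p)$. For $r\le r_0$, the field $w'$ of this frame at scale $rs$ is
\[
w'(t,\xi)=r^{-1}\big(w(t,p+r\xi)-\bar w(t,p)-r\nabla\bar w(t,p)\xi\big).
\]
So \eqref{approx} and Lemma \ref{lem:change} give
\[
\delta'(rs)^2\le C(r^2+\tau^2r^{-5})E,\qquad E'(rs)\le Cr^{-5}E .
\]
Let $r_j=\theta^jr_0$ and fix $j_*\ge1$. If $E_*$ is small, the new frame is $\Lambda'$-admissible with excess at most one at all scales $r_js$, $j\le j_*$. Proposition \ref{prop:cacc} and $s\le E$ yield
\[
E'(r_{j+1}s)\le\tfrac12E'(r_js)+C(r_j+\tau^2r_j^{-5})E .
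\]
As $\theta\le\frac14$, it follows that $E'(r_{j_*}s)\le C(2^{-j_*}+\tau^2r_{j_*}^{-5})E$, where $C$ depends only on $\Lambda$. We choose $j_*$, then $\tau$, then $E_*$, and set $\vartheta=r_{j_*}$.
\end{proof}

We can now prove the quantitative form of the main result.

\begin{theorem}[Uniform partial regularity]\label{thm:uniform}
Assume \eqref{ass}. For every $\nu>0$ there are $r,\eps_0,C>0$ and $\alpha\in(0,\frac12)$ with the following property. For every solution of (NL-$\eps$) with $0\le\eps\le\eps_0$ there is a set $G\subset\Omega$ with $|\Omega\setminus G|\le\nu$ such that, for all $x\in G$, we have $B_r(x)\subset\Omega$ and
\begin{gather*}
\|\nabla y(\cdot,x')\|_{H^1(I)}+\|(\nabla y)^{-1}(\cdot,x')\|_{L^\infty(I)}\le C,\\
\|\nabla y(\cdot,x')-\nabla y(\cdot,x'')\|_{H^1(I)}\le C(|x'-x''|+\eps)^\alpha
\end{gather*}
for all $x',x''\in B_r(x)$.
\end{theorem}

\begin{proof}
Take $\Lambda$ from Proposition \ref{prop:start}, and $\vartheta,E_*$ from Proposition \ref{prop:decay} applied with $\Lambda+1$. Let $E_\circ$ be small in terms of these numbers. Proposition \ref{prop:start} provides $s_\circ$ and $G$, and we put $\eps_0=E_*s_\circ/2$. Fix $x\in G$ with its frame $(a,L)$ and scale $s$.

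If $r$ is a small multiple of $s_\circ$, then $B_r(x)\subset\Omega$, and for $x'\in B_r(x)$ the curve
\[
a_0(t)=a(t)+\bar F(t)\bar F(0)^{-1}\big(y_0(x')-y_0(x)\big)
\]
stays within $s/2$ of $a$. By Lemma \ref{lem:change}, with $D=0$, the frame $(a_0,L)$ has excess at most $CE_\circ$ at scale $s/2$. Let $s_k=\vartheta^ks/2$, and let $k_*\in[1,\infty]$ be the first index with $\eps>E_*s_k$. Iterating Proposition \ref{prop:decay} gives frames $(a_k,L_k)$, $k\le k_*$, with $a_k(0)=y_0(x')$ and excess at most $C4^{-k}E_\circ$ at scale $s_k$. Consecutive frames satisfy
\[
\|L_{k+1}-L_k\|_{L^2}+s_k^{-1}\|a_{k+1}-a_k\|_{L^\infty}\le C2^{-k}E_\circ^{1/2},
\]
so the bound $\|L_k\|_{L^2}\le\Lambda+1$ persists.

Write $L^{x'}(t)=\nabla u(t,y(t,x'))$. We claim that, for all finite $k\le k_*$,
\begin{equation}\label{track}
\|y(\cdot,x')-a_k\|_{L^\infty}\le s_k/4,\qquad\|L^{x'}-L_k\|_{L^2}\le2^{-k}.
\end{equation}
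Suppose $\eps>0$. In the last frame $E_*<\he\le\frac1{16}$, so $\|\tilde w\|_{L^2(I;C^1(B_{1/2}))}\le C(E_*)2^{-k_*}E_\circ^{1/2}$. The trajectory of $x'$ solves $\dot\xi=L_{k_*}\xi+\tilde w(t,\xi)$ with $\xi(0)=0$, and $L^{x'}=L_{k_*}+\nabla\tilde w(t,\xi)$. For small $E_\circ$, Gronwall's lemma and summation over $k$ give \eqref{track}.

Suppose $\eps=0$. The averages of $v$ and $\nabla v$ over $B_{s_k}(a_k)$ differ from $\dot a_k$ and $L_k$ by quantities that tend to zero in $L^2(I)$. Since $v$ is smooth and Lipschitz, $a_k\to y(\cdot,x')$ and $L_k\to L^{x'}$. Again \eqref{track} follows by summation.

Now $\partial_t\nabla y(\cdot,x')=L^{x'}\nabla y(\cdot,x')$, so \eqref{track} with $k=0$ proves the first estimate. In particular $|y(t,x')-y(t,x'')|\le C_2|x'-x''|$ on $B_r(x)$.

For $x'\ne x''$, let $k\le k_*$ be the largest index with $C_2|x'-x''|\le s_k/4$. If there is none, the second estimate follows from the first. By \eqref{track}, the $k$-th tubes of $x'$ and $x''$ both contain $B_{s_k/2}(y(t,x'))$. Both matrices $L_k$ are therefore within $C2^{-k}$, in $L^2(I)$, of the average of $\nabla v$ over this ball. Hence, with $\vartheta^\alpha=\frac12$,
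\[
\|L^{x'}-L^{x''}\|_{L^2}\le C2^{-k}\le C(|x'-x''|+\eps)^\alpha .
\]
The differential equation for $\nabla y$ gives the second estimate.
\end{proof}

\section{Passing to the limit from (NL-\texorpdfstring{$\eps$}{eps})}

We first specify the notion of solution. As in \cite{Ball}, test functions are taken in the deformed configuration. As in \cite{DST,FGSW}, the defect stress is dominated by the defect in the energy inequality.

\begin{definition}[Partially regular dissipative solution to (NL)]\label{def:sol}
Such a solution consists of an open set $\Or\subset\Omega$ with $|\Omega\setminus\Or|=0$ and a map $y\in C^\infty(I\times\Or;\Omega)$ with the following properties.

(a) Each $y(t)$ is injective and $\det\nabla y>0$. The differential equation and the initial conditions of \eqref{NL} hold pointwise on $\Or$.

(b) Let $O_t=y(t,\Or)$. There is $v\in L^2(I;H^1_0(\Omega))$ with $\partial_ty=v(t,y)$. There are matrix-valued defects $\Sigma\in L^\infty_{w*}(I;\mathcal M(\Omega))$ and $\Upsilon\in L^2(I\times\Omega)$, both vanishing on $O_t$ for almost all $t$, such that
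\begin{equation}\label{weak}
\int_I\int_{\Or}\partial_ty\cdot\partial_t(\varphi\circ y)-\mathcal T:\nabla(\varphi\circ y)+f\cdot\varphi\circ y\dd x\dd t+\int_\Omega v_0\cdot\varphi(0,y_0)\dd x=\int_I\langle\Sigma+\Upsilon,\nabla\varphi\rangle\dd t
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$.

(c) Let $\mathfrak D(t)=|\Sigma(t)|(\Omega)+|\Omega\setminus O_t|$. For some $c_0>0$ depending only on the potentials, and for almost all $t$,
\begin{multline*}
\mathcal E(y(t))+\tfrac12\|\partial_ty(t)\|_{L^2}^2+2\int_0^t\mathcal R(y,\partial_ty)\dd t'+c_0\mathfrak D(t)+c_0\int_0^t\!\!\int_{\Omega\setminus O_{t'}}|\Upsilon|^2+|\sym\nabla v|^2\\
\le\mathcal E(y_0)+\tfrac12\|v_0\|_{L^2}^2+\int_0^t\!\!\int_\Omega f\cdot\partial_ty .
\end{multline*}
\end{definition}

The set $\Omega\setminus O_t$ carries no mass. We do not exclude that it has positive volume, which would correspond to cavities.

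\begin{theorem}[Global existence and partial regularity]\label{thm:main}
Assume \eqref{ass}. For all data as in Section \ref{sec:model} and every $T>0$, problem \eqref{NL} has a partially regular dissipative solution. More precisely, every sequence of solutions $y_\eps$ of (NL-$\eps$) with $\eps\to0$ has a subsequence for which $y_\eps\to y$ and $\nabla y_\eps\to\nabla y$ locally uniformly in $I\times\Or$, where $(\Or,y)$ is such a solution.
\end{theorem}

For the smoothness we use the Schauder theory of parabolic systems in divergence form; see \cite{Schlag,DZ}. Let $B$ be a ball, and let $\|\cdot\|_{\alpha,t}$ be the norm of $C^{\alpha/2,\alpha}([0,t]\times B)$. Suppose that $k\in L^2(I;H^1(B))$ solves
\[
\partial_tk-\dv(\mathsf A\nabla k)=\dv g_1+g_0,
\]
where $\mathsf A,g_1\in C^{\alpha/2,\alpha}$, $g_0\in L^\infty$, $k(0)\in C^{1,\alpha}$, and $\mathsf A$ satisfies a uniform Legendre-Hadamard condition. Then $k,\nabla k\in C^{\alpha/2,\alpha}(I\times B')$ for $B'\Subset B$. If $k$ is supported in $I\times B'$, then for all $t\in I$
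\begin{equation}\label{schauder}
\|\nabla k\|_{\alpha,t}\le C\big(\|g_1\|_{\alpha,t}+\|g_0\|_{L^\infty}+\|k(0)\|_{C^{1,\alpha}}\big).
\end{equation}

\begin{lemma}[Higher regularity]\label{lem:smooth}
Let $B\Subset\Omega$ be a ball. Let $y\in H^1(I;H^1(B))$ satisfy the equation and the initial conditions of \eqref{NL} weakly in $I\times B$. If $\nabla y\in C^{\alpha/2,\alpha}(I\times B)$ and $\det\nabla y\ge c>0$, then $y\in C^\infty(I\times B)$.
\end{lemma}

\begin{proof}
By (v), $\mathsf A=\partial_{\dot F}R(\nabla y,\cdot)$ satisfies the Legendre-Hadamard condition. We show by induction that the spatial derivatives of $\partial_ty$ up to order $j$ are locally in $C^{\alpha/2,\alpha}$. For $j=1$ this is the statement above with $k=\partial_ty$.

Assume it for $j$. Let $\partial$ be a spatial derivative of order $j-1$, let $\Delta_\tau$ be a spatial difference quotient, and put $y_\tau=\Delta_\tau\partial y$. By the chain rule,
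\[
\Delta_\tau\partial\mathcal T=\mathsf A\nabla\partial_ty_\tau+\mathsf B_\tau\nabla y_\tau+g_\tau,
\]
where $\mathsf B_\tau$, $g_\tau$, $y_\tau$ and $\partial_ty_\tau$ are locally bounded in $C^{\alpha/2,\alpha}$, uniformly in $\tau$. For a cut-off $\zeta(x)$, the function $k=\zeta\partial_ty_\tau$ solves
\[
\partial_tk=\dv(\zeta\Delta_\tau\partial\mathcal T)-(\Delta_\tau\partial\mathcal T)\nabla\zeta+\zeta\Delta_\tau\partial f .
\]
Now $\Delta_\tau\partial\mathcal T$ is a derivative of an average of translates of $\partial\mathcal T\in C^{\alpha/2,\alpha}$. So the second term has the form $\dv g_1+g_0$ with uniform bounds. Thus \eqref{schauder} gives
\[
\|\nabla k\|_{\alpha,t}^2\le C+C\|\nabla(\zeta y_\tau)\|_{\alpha,t}^2\le C+C\int_0^t\|\nabla k\|_{\alpha,t'}^2\dd t' .
\]
Gronwall's lemma bounds $\|\nabla k\|_{\alpha,T}$ uniformly in $\tau$, which completes the induction. Higher time derivatives are obtained from the equation.
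\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Solutions $(y_\eps,v_\eps)$ exist by Proposition \ref{prop:exist}. Subsequences are not relabeled.

\emph{Step 1 (the regular set):} Let $G_{\eps,j}$ and $r_j$ be given by Theorem \ref{thm:uniform} for $\nu=2^{-j}|\Omega|$, $j\ge1$. Along a subsequence, the closure of $G_{\eps,j}$ converges in the Hausdorff distance to a compact set $G_j$, for every $j$. Lebesgue measure is upper semicontinuous under this convergence, so $|\Omega\setminus G_j|\le2^{-j}|\Omega|$. Hence the open set
\[
\Or=\bigcup_j\bigcup_{x\in G_j}B_{r_j/2}(x)
\]
has full measure. On each of these balls the estimates of Theorem \ref{thm:uniform} hold for small $\eps$. Also $\iint|\partial_ty_\eps|^2=\iint\rho_\eps|u_\eps|^2\le C$.

By the Arzel\`a-Ascoli theorem, $y_\eps\to y$ and $\nabla y_\eps\to\nabla y$ locally uniformly in $I\times\Or$. Locally, $\nabla y$ is H\"older continuous, $\det\nabla y\ge c$ and $\partial_t\nabla y\in L^2$. By the inverse function theorem, $O=\{(t,z):z\in O_t\}$ is relatively open. Moreover, the image under $y_\eps(t)$ of any neighborhood of a point $x\in\Or$ contains $y(t,x)$ for small $\eps$. Since $y_\eps(t)$ is injective, so is $y(t)$. The maps $y_\eps^{-1}$ and $F_\eps$ converge locally uniformly in $O$ to $y^{-1}$ and $F=\nabla y\circ y^{-1}$.

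\emph{Step 2 (the momentum balance):} Let $\rho=1/\det F$ in $O$ and $\rho=0$ elsewhere. Both $\rho_\eps(t)$ and $\rho(t)$ have integral $|\Omega|$. So $\rho_\eps(t)\to\rho(t)$ in $L^1(\Omega)$, and by \eqref{bounds} $\rho_\eps\to\rho$ in $L^2(I\times\Omega)$. In the same way $\rho_\eps f\circ y_\eps^{-1}$ converges in $L^2$.

We may assume that $v_\eps$ and $u_\eps$ converge weakly to $v$ in $L^2(I;H^1_0)$. The identity $\iint\partial_ty_\eps\cdot\varphi\circ y_\eps=\iint\rho_\eps u_\eps\cdot\varphi$ gives $\partial_ty=v(t,y)$. The momenta $\rho_\eps v_\eps$ are bounded in $L^\infty(I;L^{5/3})$, and by \eqref{reg} their time derivatives are bounded in $L^2(I;H^{-3}_{\rm loc})$. Hence $\rho_\eps v_\eps\to\rho v$ in $L^2(I;H^{-1}_{\rm loc})$, and $\rho_\eps v_\eps\otimes u_\eps\to\rho v\otimes v$ in distributions.

Finally, $\sigma(F_\eps)$ and $\phi(F_\eps)$ have weak$*$ limits $\bar\sigma$ and $\bar\phi$ in $L^\infty_{w*}(I;\mathcal M(\Omega))$, and $\A(F_\eps)\nabla v_\eps$ has a weak limit in $L^2$. On $O$ these limits are $\sigma(F)$, $\phi(F)$ and $\A(F)\nabla v$. Let $\Sigma$ and $\Upsilon$ be the restrictions of the two limit stresses to the complement of $O$. Passing to the limit in \eqref{reg} and changing variables gives \eqref{weak}.

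\emph{Step 3 (the energy inequality):} By (ii) and (iii), $\bar\phi\ge c_0(|\bar\sigma|+\mathrm dz)$. By (v),
\[
\A(F_\eps)\nabla v_\eps:\nabla v_\eps\ge c_0\big(|\A(F_\eps)\nabla v_\eps|^2+|\sym\nabla v_\eps|^2\big).
\]
We use these bounds outside $O$, and the uniform convergence of $F_\eps$ on compact subsets of $O$. Also $\rho_\eps^{1/2}v_\eps\rightharpoonup\rho^{1/2}v$ in $L^2$. Integrating \eqref{energy} against nonnegative functions of time and using weak lower semicontinuity, we obtain (c).

\emph{Step 4 (smoothness):} Let $\psi\in C_c^\infty([0,T)\times\Or;\R^d)$. Then $\varphi=\psi\circ y^{-1}$ has compact support in $O$, a continuous gradient, and $\partial_t\varphi\in L^2$. By mollification it is admissible in \eqref{weak}, and the right-hand side vanishes for it. So $y$ solves \eqref{NL} weakly in $I\times\Or$, and Lemma \ref{lem:smooth} completes the proof.
\end{proof}

The case $\eps=0$ of Theorem \ref{thm:uniform} gives a statement that involves no generalized solutions.

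\begin{corollary}[Size of the blow-up set]\label{cor:blowup}
Let $y$ be a classical solution of \eqref{NL} on $[0,T']$ for every $T'<T$. Then there is an open set $\Or\subset\Omega$ of full measure such that $y$ extends to a smooth map on $[0,T]\times\Or$ with $\det\nabla y>0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:uniform} on intervals $[0,T']$ with $T'\uparrow T$; its constants do not depend on $T'$. Define $\Or$ as in Step 1 above. On each ball of that construction the estimates hold on $[0,T)$, so Lemma \ref{lem:smooth} applies.
\end{proof}

Lastly, the relative energy method \cite{Daf,DST,FGSW} shows that the solutions of Theorem \ref{thm:main} continue the smooth solution.

\begin{proposition}[Weak-strong uniqueness]\label{prop:ws}
Let $\bar y\in C^\infty([0,T']\times\bar\Omega)$, $T'\le T$, be a classical solution. Then every partially regular dissipative solution with the same data equals $\bar y$ on $[0,T']\times\Or$, and its defects vanish on $[0,T']$.
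\end{proposition}

\begin{proof}
Let $\bar v,\bar F,\bar\rho$ now be the spatial fields of $\bar y$. Put $w=v-\bar v$, define $H$ by \eqref{H}, let $\rho=0$ outside $O_t$, and set
\[
\mathfrak E(t)=\int_{O_t}H+\frac\rho2|w|^2\dd z+c_0\mathfrak D(t)+\|y-\bar y\|_{L^2}^2 .
\]
The function $H-\phi(F)$ is smooth and compactly supported in $F$, so its balance can be integrated along the trajectories of $\Or$. The computation leading to \eqref{Heq}, with one more term from $w\cdot\nabla\bar F$, gives
\[
\frac{\mathrm d}{\mathrm dt}\int_{O_t}H-\phi(F)=-\int_{O_t}\sigma(\bar F):\nabla w+\sigma(F):\nabla\bar v\dd z+O\big(\mathfrak E+\mathfrak E^{1/2}\|w\|_{H^1}\big).
\]
Since $\bar v$ is Lipschitz and vanishes on $\partial\Omega$, a cut-off argument allows us to use it in \eqref{weak}. Subtract the result from (c), and add the last identity and the balances of $\frac12\int\rho|\bar v|^2$ and $\|y-\bar y\|_{L^2}^2$. In time-integrated form we get
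\begin{multline*}
\mathfrak E'\le-\int_{O_t}\big(\sigma(\bar F)+\A(F)\nabla v\big):\nabla w-c_0\int_{\Omega\setminus O_t}|\sym\nabla v|^2\\
+\int_\Omega\rho w\cdot\big(f\circ y^{-1}-\partial_t\bar v-v\cdot\nabla\bar v\big)+C\big(\mathfrak E+\mathfrak E^{1/2}\|w\|_{H^1}\big).
\end{multline*}
We have $\|\rho-\bar\rho\|_{L^2(\Omega)}^2+|\Omega\setminus O_t|\le C\mathfrak E$. So, up to an error of the same form, we may replace $\rho$, $y$ and the advecting velocity $v$ in the last integral by $\bar\rho$, $\bar y$ and $\bar v$. By the equation for $\bar y$, that integral then equals $\int_\Omega(\sigma(\bar F)+\A(\bar F)\nabla\bar v):\nabla w$. With (v) and \eqref{pointwise} we conclude that
\[
\mathfrak E'\le-c\|\sym\nabla w\|_{L^2(\Omega)}^2+C\big(\mathfrak E+\mathfrak E^{1/2}\|w\|_{H^1}\big).
\]
The inequalities of Korn and Gronwall give $\mathfrak E=0$.
\end{proof}

\end{document}
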